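\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\hess}{Hess}

\begin{document}

\title[Symplectically degenerate maxima via linking]
{Symplectically degenerate maxima\\ via linking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hingston, in the form given to it by Mazzucchelli, the average actions of a Hamiltonian diffeomorphism of the standard $2d$-torus accumulate at the action of every symplectically degenerate maximum that is isolated in all periods. We derive this from two lemmas of linear algebra and the finite-dimensional linking theorem. The argument needs no Maslov index and no computation of homology groups. It yields a periodic point in every large period, with an explicit bound on its action.
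\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The periodic orbits of a Hamiltonian system are the critical points of an action functional, and this often forces them to be numerous. The Conley conjecture is a strong expression of this principle: on the standard symplectic torus $(\T^{2d},\omega)$, no Hamiltonian diffeomorphism has only finitely many contractible periodic points. The non-degenerate case is due to Conley and Zehnder \cite{CZ84}, and the case $d=1$ to Franks and Handel \cite{FH03}. Hingston \cite{Hin09} settled the conjecture in full, and Ginzburg \cite{Gin10} carried it over to closed symplectically aspherical manifolds. Later developments are surveyed in \cite{GG15}.

The proofs of Hingston and Ginzburg have two steps. First, a diffeomorphism with finitely many periodic points is shown to have one of a special kind, a symplectically degenerate maximum. Then such a point is shown to create infinitely many others. We are concerned only with the second step. Hingston carried it out by a delicate study of the action functional on the loop space. Ginzburg, and then Ginzburg and G\"urel \cite{GG09}, squeezed the Hamiltonian between two model functions and compared filtered Floer homologies. Recently Bai, Shelukhin, Wilkins and Xu \cite{BSWX26} reached all closed symplectic manifolds by means of the equivariant pair-of-pants product. On surfaces, Yan \cite{Yan14} proved that periodic points even accumulate at the maximum.

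To our knowledge, the simplest treatment for tori of all dimensions is that of Mazzucchelli \cite{Maz13}, who uses generating functions. The aim of this paper is a simpler proof of his main theorem. We keep his definitions, which are recalled in Sections~\ref{s:action} and~\ref{s:definition}.

\begin{thm}[{\cite[Theorem~1.1]{Maz13}}]\label{t:main}
Let $\phi$ be a Hamiltonian diffeomorphism of $(\T^{2d},\omega)$, $d\geq1$, with a symplectically degenerate maximum $z$ of action $c$. Suppose that $z$ is isolated among the contractible fixed points of $\phi^n$, for each $n\in\N$. Then $c$ is an accumulation point of the average-action spectrum of $\phi$.
\end{thm}

The proof in \cite{Maz13} relies on the Robbin--Salamon theorem relating Morse and Maslov indices \cite{RS93}, on the iteration inequalities of Liu and Long \cite{LL00}, on a description of local homology in top degree, on isolating neighborhoods that embed this homology into that of a pair of sublevel sets, and on a homotopy modeled on one of Bangert and Klingenberg \cite{BK83}. We use none of these. Our argument is the following. On discrete loops with $N$ points, the action is a quadratic form $A$ plus a sum of $N$ generating functions. The form $A$ is non-positive on a space of dimension $dN+d$, and its next eigenvalue is at most $\pi/N$. If we add the corresponding eigenvector to that space, the generating functions absorb its contribution \emph{term by term}, up to a total error that tends to zero. A dimension count gives $dN-d$ directions in which the action increases, and the linking theorem applies.

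The outcome, Theorem~\ref{t:precise}, also contains the more precise statement in \cite[Section~3.3]{Maz13}. It requires only a bound on Morse indices in place of the assumptions on isolation and local homology, and it applies to all large periods.

Several ingredients are borrowed. That a cycle through the maximum can be pushed below its level at a small cost in action is the mechanism of \cite{Hin09,Maz13}, and the use of a polydisc comes from \cite{Maz13}. The linking theorem is Rabinowitz's \cite{Rab86}. Applying it to the non-positive Fourier modes together with one positive mode is a classical device, see \cite{BR79} and \cite[Chapter~3]{HZ94}. Juxtaposing variations with fixed ends, as we do in the dimension count, is familiar from the index theory of closed geodesics. Our contribution is the estimate~\eqref{e:key}, and the observation that with it these elementary tools suffice.

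\subsection{Organization of the paper}
Section~\ref{s:preliminaries} collects standard material on the discrete symplectic action and on linking. Section~\ref{s:sdm} contains the two lemmas of linear algebra and the proof of Theorem~\ref{t:main}. Beyond the existence of generating functions, we quote two textbook facts: a form of Brouwer's theorem, and the vanishing of local homology below the Morse index. The latter serves only to translate the hypothesis of Theorem~\ref{t:main}.

\section{Preliminaries}\label{s:preliminaries}

We write $\T^{2d}=\R^{2d}/\Z^{2d}$, with coordinates $(x,y)\in\R^d\times\R^d$ and $\omega=dx\wedge dy$. All norms and gradients are Euclidean.

\subsection{The discrete symplectic action}\label{s:action}
We use Chaperon's variational principle \cite{Cha84}, with the conventions of \cite{Maz13}. Subdividing a Hamiltonian isotopy gives a factorization $\phi=\psi_{k-1}\circ\dots\circ\psi_0$ in which each factor has a $\Z^{2d}$-equivariant lift $\tilde\psi_j$ with a \textbf{generating function}. This is a smooth $\Z^{2d}$-periodic function $f_j:\R^{2d}\to\R$ such that
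\begin{equation}\label{e:generating}
(x',y')=\tilde\psi_j(x,y)
\quad\Longleftrightarrow\quad
\begin{cases}
x'-x=\partial_yf_j(x',y),\\
y'-y=-\partial_xf_j(x',y).
\end{cases}
\end{equation}
We extend $f_j$ and $\tilde\psi_j$ $k$-periodically in $j$.

Given a period $n\in\N$, we always set $N:=kn$ and $\Lambda_n:=(\R^{2d})^N$. For a point $\zz=(z_0,\dots,z_{N-1})\in\Lambda_n$, with indices in $\Z_N$, we write
\[
z_j=(x_j,y_j),\qquad w_j:=(x_{j+1},y_j),
\qquad\text{so that}\qquad |\zz|^2=\sum_{j\in\Z_N}|w_j|^2 .
\]
The \textbf{discrete symplectic action} $F_n:\Lambda_n\to\R$ is
\[
F_n(\zz):=A(\zz)+\sum_{j\in\Z_N}f_j(w_j),
\qquad\text{where}\qquad
A(\zz):=\sum_{j\in\Z_N}\langle y_j,x_j-x_{j+1}\rangle .
\]
It is invariant under the diagonal action of $\Z^{2d}$, and
\begin{equation}\label{e:gradient}
\frac{\partial F_n}{\partial y_j}=x_j-x_{j+1}+\partial_yf_j(w_j),
\qquad
\frac{\partial F_n}{\partial x_{j+1}}=y_{j+1}-y_j+\partial_xf_j(w_j).
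\end{equation}
Hence $\zz$ is critical exactly when $z_{j+1}=\tilde\psi_j(z_j)$ for all $j\in\Z_N$. Modulo $\Z^{2d}$, the map $\zz\mapsto z_0$ identifies the critical points of $F_n$ with the contractible fixed points of $\phi^n$, and the critical values are their actions. The \textbf{average-action spectrum} of $\phi$ consists of the numbers $b/n$, where $n\in\N$ and $b$ is a critical value of $F_n$.

The gradients $\nabla f_j$ are bounded. By~\eqref{e:gradient}, $\nabla F_n$ grows at most linearly, and the differences $z_{j+1}-z_j$ are bounded on the set $\{|\nabla F_n|\leq1\}$. This set is therefore compact modulo $\Z^{2d}$, which gives the Palais--Smale condition in the following form.
\begin{itemize}
\item[\textbf{(PS)}] If a compact interval $J$ contains no critical value of $F_n$, then $|\nabla F_n|$ has a positive lower bound on $F_n^{-1}(J)$.
\end{itemize}

\subsection{The Morse indices and local homology}
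Let $\zz$ be a critical point of $F_n$, with Morse index $\mor(\zz)$ and nullity $\nul(\zz)$. By~\eqref{e:gradient}, a vector $(X_j,Y_j)_{j\in\Z_N}$ in the kernel of the Hessian satisfies
\begin{align*}
(I-\partial_x\partial_yf_j)X_{j+1}&=X_j+(\partial_y\partial_yf_j)Y_j,\\
Y_{j+1}&=Y_j-(\partial_x\partial_xf_j)X_{j+1}-(\partial_y\partial_xf_j)Y_j,
\end{align*}
with derivatives taken at $w_j$. Differentiating the first equation of~\eqref{e:generating} in $x$ shows that $I-\partial_x\partial_yf_j$ is invertible. Thus the vector is determined by $(X_0,Y_0)$, and
\begin{equation}\label{e:nullity}
\nul(\zz)\leq 2d.
\end{equation}

The \textbf{local homology} of $\zz$ is
$C_*(\zz):=H_*(\{F_n<b\}\cup\{\zz\},\{F_n<b\};\Z_2)$, where $b=F_n(\zz)$. We need a single property of it, valid for any isolated critical point of any smooth function (see \cite{GM69} or \cite[page~50]{Cha93}):
\begin{equation}\label{e:local}
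C_i(\zz)=0\qquad\text{for all } i<\mor(\zz).
\end{equation}

\subsection{Linking}
The next lemma is a finite-dimensional version of Rabinowitz's theorem \cite[Theorem~5.3]{Rab86}, and we include its usual proof. It rests on Brouwer's theorem in this form: if $Q\subset\R^m$ is a compact convex set with non-empty interior, and a continuous map $G:Q\to\R^m$ is the identity on $\partial Q$, then $G(Q)\supset Q$.

\begin{lem}[Linking]\label{l:linking}
Let $\Lambda_n=E\oplus P$ be a splitting, not necessarily orthogonal, $e\in P$ a unit vector, and $K\subset\Lambda_n$ a compact convex neighborhood of the origin. Set
\[
Q:=K\cap\big(E+[0,\infty)e\big),\qquad S:=\{\zz\in P\mid |\zz|=\rho\},
\]
where $\rho>0$ is so small that $S\subset K$. Let $\partial Q$ be the boundary of $Q$ in $E\oplus\R e$. If $F_n\leq0$ on $\partial Q$ and $F_n>0$ on $S$, then $F_n$ has a critical value in $(0,\max_QF_n]$.
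\end{lem}

\begin{proof}
Set $\delta:=\min_SF_n$ and $\mu:=\max_QF_n$. Since $\rho e\in S\cap Q$, we have $0<\delta\leq\mu$. Suppose that $[\delta,\mu]$ contains no critical value. By (PS), $|\nabla F_n|\geq\kappa>0$ on $F_n^{-1}[\delta,\mu]$. Take a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[\delta,\infty)$. The vector field $-\chi(F_n)\nabla F_n$ grows at most linearly, so it is complete. Let $g$ be its flow at time $\mu/\kappa^2$. Along the flow $F_n$ does not increase, and it decreases at rate at least $\kappa^2$ while its value lies in $[\delta,\mu]$. Hence $F_n<\delta$ on $g(Q)$, and $g(Q)$ misses $S$.

Write $g=g_E+g_P$ according to the splitting. Since $g$ fixes $\partial Q$ pointwise, so does
\[
G:Q\to E\oplus\R e,\qquad G(\zz):=g_E(\zz)+|g_P(\zz)|\,e.
\]
By Brouwer's theorem, $G(\zz)=\rho e$ for some $\zz\in Q$. This says that $g(\zz)\in S$, a contradiction.
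\end{proof}

\section{Symplectically degenerate maxima}\label{s:sdm}

\subsection{Definition and positive directions}\label{s:definition}
We use the same letter for a point $z\in\T^{2d}$ and for a lift of it. If $z$ is critical for all the $f_j$, then $z^{\times kn}:=(z,\dots,z)$ is critical for $F_n$ with value $nc$, where $c:=f_0(z)+\dots+f_{k-1}(z)$ is the action of $z$. Following \cite[Section~3.1]{Maz13}, we call $z$ a \textbf{symplectically degenerate maximum} if, for some factorization of $\phi$ as above,
\begin{itemize}
\setlength{\itemindent}{15pt}
\item[\textbf{(SDM1)}] each of $f_0,\dots,f_{k-1}$ has an isolated local maximum at $z$;
\item[\textbf{(SDM2)}] $C_{dkm+d}(z^{\times km})\neq0$ for infinitely many $m\in\N$.
\end{itemize}
Under the hypotheses of Theorem~\ref{t:main} the critical points $z^{\times km}$ are isolated. In view of~\eqref{e:local}, we then have:
\begin{itemize}
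\item[\textbf{(a)}] each of $f_0,\dots,f_{k-1}$ has a strict local maximum at $z$;
\item[\textbf{(b)}] $\mor(z^{\times km})\leq dkm+d$ for infinitely many $m\in\N$.
\end{itemize}
From now on we assume only (a) and (b).

The form $A$ is invariant under all diagonal translations, and replacing each $f_j$ with $f_j-f_j(z)$ lowers $F_n$ by $nc$. In the proofs we may therefore assume that $z=0$ and that $f_j(0)=0$ for all $j$.

\begin{lem}[Positive directions]\label{l:positive}
For every $n\in\N$, the Hessian of $F_n$ at $z^{\times N}$ is positive definite on some subspace $P\subset\Lambda_n$ of dimension $dN-d$.
\end{lem}

\begin{proof}
The Hessian is the quadratic form
\[
q_n(\zz)=\sum_{j\in\Z_N}\Big(2\langle y_j,x_j-x_{j+1}\rangle+\hess f_j(0)[w_j,w_j]\Big).
\]
Split the $(2dN-d)$-dimensional space $\{x_0=0\}\subset\Lambda_n$ as $P'\oplus L$, with $q_n$ positive definite on $P'$ and non-positive on $L$. It suffices to show that $\dim L\leq dN$.

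Take $m\geq n$ as in (b), and set $\ell:=\lfloor m/n\rfloor$. Given $\zz^1,\dots,\zz^\ell\in L$, form the vector $(\zz^1,\dots,\zz^\ell,0,\dots,0)\in\Lambda_m$. The $j$-th summand of $q_m$ involves only $x_j,y_j,x_{j+1}$, its coefficients are $k$-periodic in $j$, and every block $\zz^i$ starts with $x=0$. Therefore
\[
q_m(\zz^1,\dots,\zz^\ell,0,\dots,0)=q_n(\zz^1)+\dots+q_n(\zz^\ell)\leq0.
\]
These vectors form a space of dimension $\ell\dim L$. By (b) and~\eqref{e:nullity},
\[
\ell\dim L\leq\mor(z^{\times km})+\nul(z^{\times km})\leq dkm+3d.
\]
Dividing by $\ell$ and letting $m\to\infty$ gives $\dim L\leq dkn=dN$.
\end{proof}

\subsection{The low modes}
The second lemma does not involve $\phi$.

\begin{lem}[Low modes]\label{l:modes}
If $N\geq2$, there are subspaces $E\subset V\subset\Lambda_n$, of dimensions $dN+d$ and $dN+d+1$, such that
\[
A\leq0\ \text{ on }E,\qquad\qquad A(\zz)\leq\frac{\pi}{N}|\zz|^2\ \text{ for all }\zz\in V.
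\]
\end{lem}

\begin{proof}
We have $A(\zz)=\langle\yy,D\xx\rangle$, where $\xx=(x_j)$, $\yy=(y_j)$, and $D$ is the identity minus the cyclic shift of $(\R^d)^N$. The operator $D$ is normal, with eigenvalues $1-\exp(2\pi\sqrt{-1}\,l/N)$ for $l=0,\dots,N-1$, each of multiplicity $d$. Its singular values $\sigma_1\leq\dots\leq\sigma_{dN}$ are the moduli $2\sin(\pi l/N)$ of these eigenvalues. In particular,
\[
\sigma_1=\dots=\sigma_d=0,\qquad \sigma_{d+1}=2\sin(\pi/N)\leq2\pi/N.
\]
The singular value decomposition gives orthonormal coordinates $\xi_i$ for $\xx$ and $\eta_i$ for $\yy$ in which $A=\sum_i\sigma_i\xi_i\eta_i$. In the orthonormal coordinates $u_i=(\xi_i+\eta_i)/\sqrt2$ and $v_i=(\xi_i-\eta_i)/\sqrt2$, this reads
\[
A=\sum_{i=1}^{dN}\frac{\sigma_i}{2}\,(u_i^2-v_i^2).
\]
Take $E:=\{u_i=0\text{ for }i>d\}$ and $V:=\{u_i=0\text{ for }i>d+1\}$.
\end{proof}

\subsection{Accumulation in the average-action spectrum}
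By (a), we can fix $R>0$ such that $f_j(z+w)<f_j(z)$ for all $j$ and all $0<|w|\leq R$. Define
\[
\mu_n:=\max\Big\{\pi|w|^2+kn\big(f_j(z+w)-f_j(z)\big)\ \Big|\ |w|\leq R,\ 0\leq j<k\Big\}\geq0.
\]
Then $\mu_n\to0$. Indeed, given $r\in(0,R)$, the expression in braces is at most $\pi r^2$ for $|w|\leq r$, and it is negative for $r\leq|w|\leq R$ once $n$ is large.

\begin{thm}\label{t:precise}
Let $z$ satisfy \textup{(a)} and \textup{(b)}, and let $c$ be its action. For every sufficiently large $n\in\N$, the function $F_n$ has a critical value $c_n$ with
\[
nc<c_n\leq nc+\mu_n .
\]
\end{thm}

\begin{proof}
Recall that we may assume $z=0$ and $f_j(0)=0$, so that $c=0$. Choose $a>0$ such that all the $f_j$ are at most $-a$ on the sphere $\{|w|=R\}$. Let $n\geq2$ be so large that
\begin{equation}\label{e:large}
\mu_n+\pi R^2/N\leq a.
\end{equation}
Take $P$, $E$ and $V$ from Lemmas~\ref{l:positive} and~\ref{l:modes}, and consider the polydisc
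\[
K:=\{\zz\in\Lambda_n\mid |w_j|\leq R\text{ for all }j\in\Z_N\}.
\]
For $\zz\in V\cap K$, Lemma~\ref{l:modes} gives
\begin{equation}\label{e:key}
F_n(\zz)\leq\sum_{j\in\Z_N}\Big(\frac{\pi}{N}|w_j|^2+f_j(w_j)\Big)\leq\mu_n,
\end{equation}
because each of the $N$ summands is at most $\mu_n/N$. If $\zz\in V\cap\partial K$, then $|w_j|=R$ for some $j$. That summand is at most $\pi R^2/N-a$ and the others add up to at most $\mu_n$, so $F_n(\zz)\leq0$ by~\eqref{e:large}. If $\zz\in E\cap K$, then $A(\zz)$ and all the $f_j(w_j)$ are non-positive. Thus
\begin{equation}\label{e:boundary}
F_n\leq0\quad\text{on }(E\cap K)\cup(V\cap\partial K).
\end{equation}

The origin is a critical point of $F_n$ with value $0$. By Lemma~\ref{l:positive} and Taylor's formula, $F_n>0$ on a small sphere $S\subset P\cap K$ centered at the origin of $P$. By~\eqref{e:boundary} this sphere misses $E$, so $E\cap P=\{0\}$. Counting dimensions, we find that $\Lambda_n=E\oplus P$, and that $V=E\oplus\R e$ for some unit vector $e\in P$. The boundary in $V$ of $Q:=K\cap(E+[0,\infty)e)$ lies in the set~\eqref{e:boundary}, and $\max_QF_n\leq\mu_n$ by~\eqref{e:key}. Lemma~\ref{l:linking} now provides a critical value in $(0,\mu_n]$.
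\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We saw in Section~\ref{s:definition} that $z$ satisfies (a) and (b). The numbers $c_n/n$ given by Theorem~\ref{t:precise} belong to the average-action spectrum, are strictly larger than $c$, and converge to $c$.
\end{proof}

\begin{rem}
To obtain (b), isolation is needed only in the periods that occur in (SDM2). This is the hypothesis of the more precise theorem in \cite[Section~3.3]{Maz13}, whose conclusion is that $0<c_n-nc\to0$ along those periods. Theorem~\ref{t:precise} gives this along all periods, and with a rate. For instance, if $f_j(z+w)-f_j(z)\leq-\gamma|w|^4$ for some $\gamma>0$, all $j$ and all $|w|\leq R$, then $c_n-nc\leq\pi^2/(4\gamma kn)$.
\end{rem}

\begin{rem}
Suppose that $c$ is isolated among the critical values of $F_1$. Then, for every large prime $n$, the periodic point found above has minimal period $n$. Otherwise it would be fixed by $\phi$. The map $\tilde\psi_{k-1}\circ\dots\circ\tilde\psi_0$ would move its lift by some $v\in\Z^{2d}$, and the $n$-th iterate would move it by $nv$, which forces $v=0$. Then $c_n/n$ would be a critical value of $F_1$, which is impossible for large $n$.
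\end{rem}

\subsection{Symplectically degenerate minima}
Conjugating $\phi$ by $(x,y)\mapsto(x,-y)$ replaces $f_j(x,y)$ with $-f_j(x,-y)$, and $F_n(\xx,\yy)$ with $-F_n(\xx,-\yy)$. This turns the symplectically degenerate minima of \cite[Section~3.4]{Maz13} into maxima. The results above therefore hold for minima as well, with critical values $c_n<nc$ such that $nc-c_n\to0$.

\end{document}
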